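\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{SHARP NORMAL CURVATURE BOUNDS AND RIGIDITY FOR IMMERSED PROJECTIVE SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Petrunin asked whether the Veronese embedding has the least normal curvature among all embeddings of a real, complex or quaternionic projective space $\mathbb FP^k$ in a unit ball. We prove the conjectured bound $\sqrt{2k/(k+1)}$, with its equality case, for two classes of immersions, for every $k\ge2$ and in every codimension. The first class consists of the immersions whose induced metric is within a factor $1+1/k$ of a Fubini--Study metric. It follows that each Veronese embedding is, up to similarity, the only minimizer within Hausdorff distance $1/(50k)$ of itself. The second class consists of the immersions of $\mathbb RP^k$ whose induced metric shrinks to a point under the Ricci flow. This gives a differentiable sphere theorem with an optimal constant. The question for arbitrary immersions is not settled here.
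\end{abstract}

\section*{1. Introduction}

A closed submanifold of a Euclidean ball has to bend, and Gromov \cite{Gr} proposed to find out how the necessary amount of bending depends on its topology. All manifolds below are smooth and connected. For an immersion $f:M^n\to\mathbb R^N$ of a closed manifold, with induced metric $g$ and second fundamental form $h$, put
$$\kappa(f)=\max_{|v|=1}|h(v,v)|,$$
and let $\rho(f)$ be the radius of the smallest closed ball containing $f(M)$. The product $\kappa(f)\rho(f)$ is invariant under similarities. Petrunin \cite{P1} showed that its minimum for the $n$-torus is $\sqrt{3n/(n+2)}$.

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, and let $k\ge2$. The Veronese embedding maps $\mathbb FP^k$ onto a submanifold $V$ of a unit sphere, with $\rho=1$ and with all normal curvatures equal to
$$\kappa_k:=\sqrt{\frac{2k}{k+1}};$$
see Example 3.1. We call an immersion \emph{Veronese} if it is an embedding whose image is similar to $V$. The following question was posed, for embeddings, in \cite{P1,P2}.

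\medskip\noindent\textbf{Problem 1.1.} \emph{Does every immersion $f:\mathbb FP^k\to\mathbb R^N$ satisfy $\kappa(f)\rho(f)\ge\kappa_k$?}

\medskip For $k=2$ the answer is given by a theorem of Petrunin \cite{P2}.

\medskip\noindent\textbf{Theorem A.} \emph{A closed submanifold with $\kappa\rho\le2/\sqrt3$ is homeomorphic to a sphere or is a Veronese projective plane.}

\medskip Under the strict inequality, Chodosh and Li \cite{CL} improved the conclusion to a diffeomorphism with the standard sphere. Chow and Wan \cite{CW2} treated $\mathbb RP^3$ by means of the systolic inequality of Bray, Brendle, Eichmair and Neves \cite{BBEN}. In higher dimensions they proved the following result \cite{CW1}.

\medskip\noindent\textbf{Theorem B.} \emph{Suppose that the induced metric on the closed manifold $M^{2k}$ is almost Hermitian with harmonic fundamental two-form, or that the induced metric on $M^{4k}$ is almost quaternion-Hermitian with harmonic fundamental four-form. Then $\kappa\rho\ge\kappa_k$, with equality only for the Veronese embeddings.}

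\medskip Theorem B imposes a differential equation on the induced structure. It does not decide whether a general small perturbation of $V$ can lower $\kappa\rho$, and it does not cover $\mathbb RP^k$.

We do not solve Problem 1.1 in full. We answer it, for all $k$, under hypotheses that allow arbitrary small perturbations of $V$. By a Fubini--Study metric we mean any metric isometric to a constant multiple of the standard one.

\medskip\noindent\textbf{Theorem 1.1.} \emph{Let $f:\mathbb FP^k\to\mathbb R^N$ be an immersion. Suppose that its induced metric satisfies
$$g_0\le g\le\Big(1+\frac1k\Big)g_0$$
for some Fubini--Study metric $g_0$. Then $\kappa(f)\rho(f)\ge\kappa_k$, with equality if and only if $f$ is Veronese.}

\medskip No derivative of $g$ enters this hypothesis. This allows us to replace it by a condition on the image alone.

\medskip\noindent\textbf{Theorem 1.2.} \emph{Let $f:\mathbb FP^k\to\mathbb R^N$ be an immersion whose image has Hausdorff distance at most $1/(50k)$ from $V\subset\mathbb R^N$. Then $\kappa(f)\rho(f)\ge\kappa_k$, with equality if and only if $f$ is Veronese.}

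\medskip In the real case we also treat metrics far from the standard one. Let $\operatorname{sys}(g)$ denote the length of a shortest noncontractible loop.

\medskip\noindent\textbf{Theorem 1.3.} \emph{Let $f:M^n\to\mathbb R^N$, $n\ge2$, be an immersion of a closed manifold with $\pi_1(M)\ne1$. Let $g(t)$, $0\le t<T$, be the maximal Ricci flow starting at the induced metric. If $\liminf_{t\to T}\operatorname{sys}(g(t))=0$, then $\kappa(f)\rho(f)\ge\kappa_n$. Equality holds if and only if $f$ is a Veronese embedding of $\mathbb RP^n$.}

\medskip\noindent\textbf{Theorem 1.4.} \emph{Let $f:M^n\to\mathbb R^N$, $n\ge4$, be an immersion of a closed manifold with $\kappa(f)\rho(f)\le\kappa_n$. Suppose that
\begin{equation}\label{pic}
R_{1313}+\mu^2R_{1414}+R_{2323}+\mu^2R_{2424}-2\mu R_{1234}>0
\end{equation}
for all orthonormal four-frames and all $\mu\in[-1,1]$. Then $M$ is diffeomorphic to $S^n$, or $f$ is a Veronese embedding of $\mathbb RP^n$.}

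\medskip\noindent\textbf{Remark 1.1.} Condition (\ref{pic}) holds if $g$ has $2$-positive curvature operator or pointwise strictly $1/4$-pinched positive sectional curvature. By Theorem 1.3, the Ricci flow of a counterexample to Problem 1.1 for $\mathbb RP^n$ would have to become singular while its systole stays bounded away from zero.

\medskip For Theorem 1.1 we construct $k+1$ points at mutual intrinsic distance exactly $\pi/\kappa$. Petrunin \cite{P2} used a triangle in the same way, and observed that the conjectured radius is the circumradius of a regular simplex. The first case of our construction adapts the topological method of Brass \cite{Bra} and Dekster \cite{De} for equilateral sets in almost Euclidean normed spaces. The second case takes place near the cut locus and needs a different degree argument. For Theorem 1.3 we combine Petrunin's form of the Gauss equation with a systolic inequality, as Chow and Wan do in \cite{CW2}. Here the systolic inequality comes from the Ricci flow.

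\section*{2. Notation and lemmas}

Throughout, $f:M^n\to\mathbb R^N$ is an immersion of a closed manifold, $n\ge2$, and $\kappa=\kappa(f)$. We write $d$ for the distance of $g$, $\operatorname{inj}(g)$ for its injectivity radius, $R$ for its scalar curvature, and $H=\operatorname{tr}h$. The Gauss equation is
\begin{equation}\label{gauss}
R_{ijkl}=\langle h_{ik},h_{jl}\rangle-\langle h_{il},h_{jk}\rangle .
\end{equation}
The image of a geodesic has curvature at most $\kappa$. The first lemma is standard; compare \cite{P2}.

\medskip\noindent\textbf{Lemma 2.1.} \emph{(i) Every closed geodesic has length at least $2\pi/\kappa$, and $\operatorname{inj}(g)\ge\pi/\kappa$.}

\emph{(ii) The images of the endpoints of a geodesic of length $\pi/\kappa$ are at distance at least $2/\kappa$. In the case of equality the geodesic is mapped onto a semicircle of radius $1/\kappa$.}

\medskip\noindent\textbf{Proof.} The length bound is Fenchel's theorem. By (\ref{gauss}) the sectional curvature is at most $\kappa^2$, so Klingenberg's lemma gives the rest of (i).

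For (ii), let $c(t)$, $|t|\le\pi/(2\kappa)$, be the image of the geodesic, with unit speed. The curve $c'$ moves on the unit sphere with speed at most $\kappa$. Hence $\langle c'(t),c'(0)\rangle\ge\cos\kappa t$, and integration gives the bound. If equality holds, both halves of $c'$ are minimizing great circle arcs of speed $\kappa$. They lie on one great circle because $c'$ is smooth. This proves the lemma.

\medskip The equality cases will be identified by a theorem of Little \cite{Li} and Sakamoto \cite{Sa}.

\medskip\noindent\textbf{Lemma 2.2.} \emph{If $f$ maps every geodesic onto a circle of radius $1/\kappa$, then $f$ is a covering of a round sphere, of a Veronese $\mathbb FP^m$, or of the Veronese Cayley plane.}

\medskip Let $f^\top$ and $f^\perp$ be the tangential and normal parts of the position vector. We quote the next estimate from \cite[Lemma 12]{CL}; see also \cite[Lemma 2.1]{DT}.

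\medskip\noindent\textbf{Lemma 2.3.} \emph{If $|f|\le1$ and $\kappa<2$, then $|f^\perp|\ge|f|^2$ on $M$.}

\medskip Perelman's invariant is
$$\lambda(g)=\min\Big\{\int_M(4|\nabla\psi|^2+R\psi^2)\ :\ \int_M\psi^2=1\Big\}.$$
Its positive minimizer $\psi=e^{-\phi/2}$ satisfies $2\Delta\phi-|\nabla\phi|^2+R=\lambda$. The last two lemmas are due to Perelman \cite{Pe} and to Brendle \cite{Br}, respectively.

\medskip\noindent\textbf{Lemma 2.4.} \emph{Along the Ricci flow $\partial_tg=-2\operatorname{Ric}$ on a closed manifold,
$$\frac{d\lambda}{dt}=2\int_M|\operatorname{Ric}+\nabla^2\phi|^2e^{-\phi}\ge\frac2n\lambda^2 .$$
Equality holds at a given time only if $\operatorname{Ric}+\nabla^2\phi=\frac\lambda ng$ at that time.}

\medskip\noindent\textbf{Lemma 2.5.} \emph{If a closed Riemannian manifold of dimension $n\ge4$ satisfies (\ref{pic}), then its Ricci flow has a finite maximal time $T$, and $g(t)/(2(n-1)(T-t))$ converges to a metric of constant curvature $1$ as $t\to T$.}

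\section*{3. Equilateral simplices in projective spaces}

Regard $\mathbb F^{k+1}$ as a right vector space with $\langle a,b\rangle=\sum\bar a_ib_i$. Let $\mathbb S$ be its unit sphere, and write $[a]\in\mathbb FP^k$ for the line through $a\in\mathbb S$. We normalize $g_0$ so that its distance $d_0\le\pi/2$ is given by $\cos d_0([a],[b])=|\langle a,b\rangle|$.

\medskip\noindent\textbf{Theorem 3.1.} \emph{Let $g$ be a Riemannian metric on $\mathbb FP^k$ with $g_0\le g\le(1+1/k)g_0$, and let $0<r\le\operatorname{inj}(g)$. If $d(x_0,x_1)=r$, there are points $x_2,\dots,x_k$ such that $d(x_i,x_j)=r$ for all $i\ne j$.}

\medskip\noindent\textbf{Proof.} We may assume $r<\operatorname{inj}(g)$. The remaining case follows by moving $x_1$ slightly toward $x_0$ along a minimizing geodesic and passing to a limit. Put $\Lambda=\sqrt{1+1/k}$, so that
\begin{equation}\label{lip}
d_0\le d\le\Lambda d_0 .
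\end{equation}
Choose lifts $a_0,a_1\in\mathbb S$ of $x_0,x_1$ with $z_{01}:=\langle a_0,a_1\rangle\in[0,1)$. Let $P$ be the set of pairs $(i,j)$ with $0\le i<j\le k$, other than $(0,1)$. For $z=(z_{ij})\in\mathbb F^P$, let $G(z)$ be the Hermitian matrix with diagonal entries $1$ and with entries $z_{01}$ and $z_{ij}$ above the diagonal.

When $G(z)$ is positive definite, it has a unique factorization $C^*C$ with $C$ upper triangular and with positive diagonal. The matrix $C$ is continuous in $z$, and its first two columns depend only on $z_{01}$. Apply to all columns a fixed $\mathbb F$-linear isometry that takes the first two to $a_0,a_1$. We obtain continuous maps $a_i(z)\in\mathbb S$ with
$$a_0(z)=a_0,\qquad a_1(z)=a_1,\qquad\langle a_i(z),a_j(z)\rangle=z_{ij}.$$
Set $d_{ij}(z)=d([a_i(z)],[a_j(z)])$. We have to find $z$ with $d_{ij}(z)=r$ for all $(i,j)\in P$.

\smallskip\emph{Case 1: $r\le\pi/2$.} Let each $z_{ij}$ range over the real interval $[\cos r,\cos(r/\Lambda)]$. By (\ref{lip}) this interval contains $z_{01}$. Put $\alpha=1-\cos(r/\Lambda)$ and $\beta=1-\cos r$. Since $\sin(r/2)\le\Lambda\sin(r/(2\Lambda))$, we have $\beta\le\Lambda^2\alpha$, and therefore
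$$k(\beta-\alpha)\le\alpha<\alpha+\beta .$$
Let $J$ be the matrix with all entries $1$. Then
$$G(z)=\frac{\alpha+\beta}2\,I+\Big(1-\frac{\alpha+\beta}2\Big)J+E,$$
where $E$ has zero diagonal and entries of modulus at most $(\beta-\alpha)/2$. The middle term is positive semidefinite and $\|E\|\le k(\beta-\alpha)/2$. So $G(z)$ is positive definite on the whole cube.

By (\ref{lip}), $d_{ij}\ge r$ on the face $z_{ij}=\cos r$, and $d_{ij}\le r$ on the opposite face. The Poincar\'e--Miranda theorem gives a common zero of the functions $d_{ij}-r$.

\smallskip\emph{Case 2: $r>\pi/2$.} Now (\ref{lip}) does not single out any pair of points at distance at least $r$, and we use the injectivity radius instead. Note that $r<\operatorname{inj}(g)\le\Lambda\pi/2$. Since $\Lambda<1+1/(2k)$,
$$0<\cos\frac r\Lambda<\cos\frac\pi{2\Lambda}\le\frac\pi2\Big(1-\frac1\Lambda\Big)<\frac\pi{2(2k+1)}<\frac1k .$$
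Fix $s$ with $\cos(r/\Lambda)<s<1/k$. By (\ref{lip}) we have $z_{01}<s$, and for $a,b\in\mathbb S$,
\begin{equation}\label{near}
|\langle a,b\rangle|\ge s\quad\Longrightarrow\quad d([a],[b])<r .
\end{equation}
Let $D=\{z\in\mathbb F^P:|z_{ij}|\le s\text{ for all }(i,j)\in P\}$. As $ks<1$, the matrix $G(z)$ is positive definite on $D$.

Choose $r'$ with $r<r'<\operatorname{inj}(g)$, and put $\chi(t)=\max\{0,(r'-t)/(r'-r)\}$. Suppose that $a,b\in\mathbb S$ and $d([a],[b])<\operatorname{inj}(g)$. Lift the unique minimizing $g$-geodesic from $[a]$ to $[b]$ horizontally to $\mathbb S$, starting at $a$, with respect to the standard connection of the Hopf fibration. For $\mathbb F=\mathbb R$ this is the ordinary lift to the double cover. The endpoint $a'$ lies over $[b]$, so $|\langle a',b\rangle|=1$. Define
$$\sigma(a,b)=\chi\big(d([a],[b])\big)\,\langle a',b\rangle ,$$
and put $\sigma=0$ for all other pairs. The map $\sigma:\mathbb S\times\mathbb S\to\mathbb F$ is continuous. Moreover, $|\sigma|>1$ exactly when $d<r$, and $|\sigma|=1$ exactly when $d=r$. It is therefore enough to show that
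$$\Sigma:D\to\mathbb F^P,\qquad\Sigma_{ij}(z)=\sigma(a_i(z),a_j(z)),$$
takes the value $\mathbf 1=(1,\dots,1)$.

Let $D_{ij}\subset D$ be the set where $|z_{ij}|=s$. These sets cover $\partial D$. For $z\in D_{ij}$ and $t\in[0,1]$ put
$$u=z_{ij}/s,\qquad w_t=(1-t)a_j(z)+t\,a_i(z)u .$$
Then $|w_t|\le1$ and $\langle a_i(z),w_t\rangle=((1-t)s+t)u$. Hence $b_t=w_t/|w_t|$ is defined and $|\langle a_i(z),b_t\rangle|\ge s$. By (\ref{near}), the function $\sigma(a_i(z),b_t)$ has modulus greater than $1$ on $D_{ij}\times[0,1]$. It equals $\Sigma_{ij}(z)$ for $t=0$ and $\chi(0)z_{ij}/s$ for $t=1$. By Tietze's theorem it extends to a continuous function on $D\times[0,1]$ given by these two formulas at $t=0$ and $t=1$.

The extensions are the components of a homotopy from $\Sigma$ to the linear map $z\mapsto\chi(0)z/s$, and this homotopy omits $\mathbf 1$ on $\partial D$. Since $\chi(0)>1$, the linear map has Brouwer degree one over $\mathbf 1$. So does $\Sigma$. This proves Theorem 3.1.

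\medskip\noindent\textbf{Proof of Theorem 1.1.} After a rescaling and a reparametrization, $g_0$ is normalized as above. After a translation, $|f|\le\rho=\rho(f)$. Put $r=\pi/\kappa$ and take any geodesic of length $r$. By Lemma 2.1(i) its endpoints $x_0,x_1$ are at distance $r$, and Theorem 3.1 provides $x_2,\dots,x_k$. Lemma 2.1(ii) gives
$$\frac{k(k+1)}2\cdot\frac4{\kappa^2}\le\sum_{i<j}|f(x_i)-f(x_j)|^2
=(k+1)\sum_i|f(x_i)|^2-\Big|\sum_if(x_i)\Big|^2\le(k+1)^2\rho^2 .$$
This is the inequality $\kappa\rho\ge\kappa_k$.

If equality holds, then $|f(x_0)-f(x_1)|=2/\kappa$, so the chosen geodesic is mapped onto a semicircle. It was arbitrary, and hence all geodesics are mapped onto circles of radius $1/\kappa$. Among the manifolds in Lemma 2.2, the only one covered by $\mathbb FP^k$ is $\mathbb FP^k$, and the covering has one sheet. Thus $f$ is Veronese. The converse is Example 3.1. This proves Theorem 1.1.

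\medskip\noindent\textbf{Example 3.1.} Give the Hermitian matrices the inner product $\operatorname{Re}\operatorname{tr}(AB)$. The Veronese embedding is
$$[a]\longmapsto\sqrt{\frac{k+1}k}\Big(aa^*-\frac I{k+1}\Big),\qquad a\in\mathbb S .$$
Its image $V$ lies in the unit sphere. An orthonormal basis of $\mathbb F^{k+1}$ is mapped to a regular simplex centered at the origin, so $\rho=1$. For orthonormal $a,b$, the geodesic $[a\cos t+b\sin t]$ is mapped onto a circle of radius $1/\kappa_k$. So the constants in Theorems 1.1--1.4 cannot be increased.

\medskip\noindent\textbf{Proof of Theorem 1.2.} Put $\varepsilon=1/(50k)\le1/100$. We may assume $\kappa\rho\le\kappa_k$, and it suffices to verify the hypothesis of Theorem 1.1. Since $V$ lies within distance $\varepsilon$ of the image of $f$, we have $\rho\ge1-\varepsilon$. Hence both $\kappa$ and $\kappa_k$ are less than $3/2$.

Any two points $y,y'\in V$ lie on a geodesic of $V$, which is a circle of radius $1/\kappa_k$. Therefore
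\begin{equation}\label{reach}
|\langle y'-y,\xi\rangle|\le\tfrac12\kappa_k|y'-y|^2
\end{equation}
for every unit normal $\xi$ to $V$ at $y$. By Federer's criterion \cite[Theorem 4.18]{Fe}, this means that $V$ has reach at least $1/\kappa_k$. In particular the nearest point projection $\Pi$ onto $V$ is defined and smooth near the image of $f$.

Let $c$ be the image of a unit speed geodesic of $g$. Put $v=c'(0)$ and $y=\Pi(c(0))$, and split $v=v^T+v^N$ into parts tangent and normal to $V$ at $y$. Choose a unit normal $\xi$ at $y$ with $\langle v,\xi\rangle=|v^N|$. For $t>0$, Taylor's formula gives
$$\langle c(t)-c(-t),\xi\rangle\ge2t|v^N|-\kappa t^2 .$$
On the other hand $|\Pi(c(\pm t))-y|\le t+2\varepsilon$, so (\ref{reach}) gives
$$\langle c(t)-c(-t),\xi\rangle\le2\varepsilon+\kappa_k(t+2\varepsilon)^2 .$$
Taking $t=\sqrt\varepsilon$, we find $|v^N|\le3\sqrt\varepsilon$.

We have $d\Pi(v)=(I-A)^{-1}v^T$, where $A$ is the shape operator of $V$ in the direction $c(0)-y$. Since $\|A\|\le3\varepsilon/2$,
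$$\frac{1-9\varepsilon}{(1+3\varepsilon/2)^2}\le|d\Pi(v)|^2\le\frac1{(1-3\varepsilon/2)^2}.$$
Thus $\Pi\circ f:\mathbb FP^k\to V$ is a covering. The two fundamental groups have the same finite order, so it is a diffeomorphism, and the pullback of the metric of $V$ is a Fubini--Study metric. The ratio of the lower bound above to the upper bound is at least
$$(1-9\varepsilon)(1-3\varepsilon)^2\ge1-15\varepsilon\ge\frac k{k+1}.$$
Hence a constant multiple $g_0$ of this pullback satisfies $g_0\le g\le(1+1/k)g_0$. This proves Theorem 1.2.

\section*{4. Ricci flow and the differentiable sphere theorem}

We first turn the extrinsic hypothesis into a lower bound for $\lambda$. This is a spectral form of Petrunin's estimate in \cite{P1}.

\medskip\noindent\textbf{Lemma 4.1.} \emph{If $|f|\le1$ and $\kappa<2$, then}
$$\lambda(g)\ge\frac{n(n-1)}4\kappa^2+\frac{3n}4\big(2n-(n+1)\kappa^2\big).$$

\noindent\textbf{Proof.} The mean of $|h(v,v)|^2$ over the unit sphere of a tangent space is $(|H|^2+2|h|^2)/(n(n+2))$. Since $R=|H|^2-|h|^2$ by (\ref{gauss}),
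\begin{equation}\label{scal}
R\ge\frac32|H|^2-\frac{n(n+2)}2\kappa^2 .
\end{equation}
By Lemma 2.3,
$$|f^\perp|^2+\tfrac32|f^\top|^2\le|f|^2+\tfrac12(|f|^2-|f|^4)\le1 .$$
Let $\int\psi^2=1$. Multiply the identity $\operatorname{div}f^\top=n+\langle H,f^\perp\rangle$ by $\psi^2$ and integrate. The Cauchy--Schwarz inequality yields
\begin{align*}
n&=-\int\psi^2\langle H,f^\perp\rangle-2\int\psi\langle\nabla\psi,f^\top\rangle\\
&\le\Big(\int|H|^2\psi^2+\tfrac83|\nabla\psi|^2\Big)^{1/2}\Big(\int\big(|f^\perp|^2+\tfrac32|f^\top|^2\big)\psi^2\Big)^{1/2}.
\end{align*}
Hence $\int(4|\nabla\psi|^2+\frac32|H|^2\psi^2)\ge\frac32n^2$. With (\ref{scal}) we get $\lambda\ge\frac32n^2-\frac12n(n+2)\kappa^2$, which is the stated bound.

\medskip The next lemma uses the second variation of length, as in the distance estimates for the Ricci flow in \cite{Pe}.

\medskip\noindent\textbf{Lemma 4.2.} \emph{Let $g(t)$ be a Ricci flow on a closed manifold $M^n$ with $\pi_1(M)\ne1$, and put $L(t)=\operatorname{sys}(g(t))$. Then}
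$$L(t)^2\ge L(0)^2-2(n-1)\pi^2t .$$

\noindent\textbf{Proof.} The function $L$ is locally Lipschitz. Fix an interior time at which it is differentiable, and let $\gamma:\mathbb R/L\mathbb Z\to M$ be a shortest noncontractible loop at that time. It is a closed geodesic, which we parametrize by arclength. The length of $\gamma$ in the metrics $g(t)$ touches $L(t)$ from above at the chosen time. Hence
$$L'=-\int_0^L\operatorname{Ric}(\gamma',\gamma')\,ds .$$

For each $a$, a lift of $\gamma|_{[a,a+L]}$ to the universal cover joins two distinct points of one fiber. It is minimizing, since a shorter path would project to a shorter noncontractible loop. Apply the second variation formula to $n-1$ parallel orthonormal normal fields multiplied by $\sin(\pi s/L)$. This gives
$$\int_0^L\operatorname{Ric}(\gamma'(a+s),\gamma'(a+s))\sin^2\frac{\pi s}L\,ds\le\frac{(n-1)\pi^2}{2L}.$$
Averaging over $a\in[0,L]$, we obtain $\int_0^L\operatorname{Ric}(\gamma',\gamma')\,ds\le(n-1)\pi^2/L$. Therefore $(L^2)'\ge-2(n-1)\pi^2$ almost everywhere, and the lemma follows.

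\medskip\noindent\textbf{Proof of Theorem 1.3.} Normalize so that $\rho(f)=1$ and $|f|\le1$, and assume $\kappa\le\kappa_n$. We must show that $\kappa=\kappa_n$ and that $f$ is Veronese. By Lemma 4.1,
\begin{equation}\label{lam}
\lambda_0:=\lambda(g)\ge\frac{n(n-1)}4\kappa^2>0,
\end{equation}
and the first inequality is strict if $\kappa<\kappa_n$. By Lemma 2.4, $\lambda$ stays positive and $(1/\lambda)'\le-2/n$. Hence $T\le n/(2\lambda_0)$. Using Lemma 2.1(i), then Lemma 4.2 with the hypothesis on the systole, and finally (\ref{lam}), we get
$$\frac{4\pi^2}{\kappa^2}\le L(0)^2\le2(n-1)\pi^2T\le\frac{n(n-1)\pi^2}{\lambda_0}\le\frac{4\pi^2}{\kappa^2}.$$
So equality holds throughout, and $\kappa=\kappa_n$.

The function $1/\lambda$ is positive up to the time $T=n/(2\lambda_0)$, so $(1/\lambda)'\equiv-2/n$. Lemma 2.4 gives $\operatorname{Ric}+\nabla^2\phi=(\lambda_0/n)g$ at $t=0$. Subtracting the trace of this equation from the equation for $\phi$, we find $\Delta\phi=|\nabla\phi|^2$. Integration shows that $\phi$ is constant. Thus
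$$\operatorname{Ric}=(n-1)\frac{\kappa^2}4\,g .$$

Each nontrivial deck transformation moves each point of the universal cover by at least $L(0)=2\pi/\kappa$. By Myers' theorem and Cheng's maximal diameter theorem \cite{Ch}, the cover is a round sphere of radius $2/\kappa$, and the transformation is the antipodal map. Hence $(M,g)$ is a round $\mathbb RP^n$ whose geodesics all close with length $2\pi/\kappa$.

By the equality case of Fenchel's theorem, these geodesics are mapped onto circles of radius $1/\kappa$. Lemma 2.2 shows that $f$ is Veronese. The converse follows from Example 3.1. This proves Theorem 1.3.

\medskip\noindent\textbf{Proof of Theorem 1.4.} By Lemma 2.5, $M$ is diffeomorphic to a spherical space form. If it is simply connected, it is diffeomorphic to $S^n$. Otherwise Lemma 2.5 gives $\operatorname{sys}(g(t))=O(\sqrt{T-t})$, and Theorem 1.3 shows that $f$ is a Veronese embedding of $\mathbb RP^n$. This proves Theorem 1.4.

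\medskip\noindent\textbf{Example 4.1.} Chodosh and Li \cite{CL} constructed immersions of $S^{n-1}\times S^1$ with $\kappa\rho=\sqrt{3/2}$, and this is less than $\kappa_n$ for $n\ge4$. So neither the hypothesis on the flow in Theorem 1.3 nor condition (\ref{pic}) in Theorem 1.4 can be omitted. In particular, a complete solution of Problem 1.1 for $\mathbb RP^n$ must use more than the existence of a noncontractible loop.

\end{document}
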